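\documentclass{article}

\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumerate}
\usepackage{hyperref}

\declaretheorem[parent=section]{theorem}
\declaretheorem[numberlike=theorem]{lemma}
\declaretheorem[numberlike=theorem]{corollary}
\declaretheorem[numberlike=theorem]{problem}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{proofclaim}{\noindent\textbf{Proof of Claim:}}{\hfill$\square$\par\medskip}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}

\title{Chromatic Number and Induced Cycle Packing Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
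The induced cycle packing treewidth of a graph is the least $\mu$ such that the graph has a tree decomposition in which no bag meets $\mu+1$ pairwise anticomplete cycles. We prove that graphs of bounded induced cycle packing treewidth are polynomially $\chi$-bounded. This settles a question of Nikabadi and Rz\k{a}\.zewski for the family of all cycles. The same holds when cycles are replaced by the $2$-connected graphs of treewidth at least $w$, for any fixed $w\ge2$.

The main step concerns packings of cliques. We show that if no bag meets $\mu+1$ pairwise anticomplete copies of $K_r$, then the vertices can be partitioned into $(\omega+1)^{9r(\mu+1)^5}$ sets whose clique number is bounded in terms of $r$ and $\mu$ alone. This extends a theorem of Chudnovsky, Cook, Davies, and Oum from a single bag to arbitrary tree decompositions.
\end{abstract}

\tableofcontents

\section{Introduction}

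The \emph{chromatic number} $\chi(G)$ of a graph $G$ is the smallest number of stable sets that cover its vertices, and its \emph{clique number} $\omega(G)$ is the largest number of pairwise adjacent vertices. A class of graphs is \emph{$\chi$-bounded} if some function $f$ satisfies $\chi(G)\le f(\omega(G))$ for all its members, and \emph{polynomially $\chi$-bounded} if $f$ can be taken to be a polynomial. Bria\'nski, Davies, and Walczak \cite{BDW} proved that the second property is strictly stronger, even for hereditary classes. We refer to \cite{survey} for background.

\medskip

Several polynomial bounds come from forbidding many pairwise anticomplete copies of some graph. Wagon \cite{Wagon} gave one for graphs with no large induced matching. Dvo\v{r}\'ak and Pek\'arek \cite{DP} gave one for graphs without many pairwise anticomplete odd cycles, and Chudnovsky, Scott, Seymour, and Spirkl \cite{CSSS} treated further families of holes.

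Nikabadi and Rz\k{a}\.zewski \cite{NR1} introduced a local version of such conditions. Given a family of graphs $\cH$, the \emph{induced $\cH$-packing treewidth} of $G$, which we denote by $\tw_\cH(G)$, is the least $\mu$ such that $G$ has a tree decomposition in which no bag meets $\mu+1$ pairwise anticomplete induced copies of members of $\cH$. The copies only have to meet the bag, and they may extend far outside of it. For $\cH=\{K_1\}$ this is the tree-independence number \cite{DMS}, and for $\cH=\{K_2\}$ it is the induced matching treewidth \cite{Yolov}.

Colouring each bag is not enough to colour such a graph, as there are graphs of arbitrarily large chromatic number that have a tree decomposition with bipartite bags \cite{treechi}. Nikabadi and Rz\k{a}\.zewski asked for which families $\cH$ the graphs with bounded $\tw_\cH$ are $\chi$-bounded \cite[Question 10.5]{NR1}. Abrishami et al.\ \cite{ABC} had shown that $\{K_2\}$ is such a family. The answer has since been shown to be positive when $\cH$ consists of a path or a star \cite{NR2}, and of a subdivided claw or a broom \cite{NR3}.

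We consider the family $\cC$ of all cycles, for which, to our knowledge, the question was open. We answer it with a polynomial bound.

\begin{restatable}{theorem}{cycles}\label{thm:cycles}
For every integer $\mu\ge0$ there is a constant $c$ such that every graph $G$ with $\tw_\cC(G)\le\mu$ satisfies $\chi(G)\le c\,(\omega(G)+1)^{27(\mu+1)^5}$.
\end{restatable}

The class in Theorem~\ref{thm:cycles} contains all graphs without $\mu+1$ pairwise anticomplete cycles, and all graphs of induced matching treewidth at most $\mu$. It is much larger than either. Already for $\mu=1$, it is closed under disjoint unions, and it contains the graphs of Bonamy et al.\ \cite{Bonamy} that have no $K_{2,3}$ subgraph and unbounded treewidth. By \cite{ABC}, those graphs have unbounded induced matching treewidth.

\medskip

Most of the work goes into a statement about cliques. Bounding $\tw_{\{K_3\}}$ cannot bound the chromatic number, since this parameter is $0$ on triangle-free graphs. In Section~\ref{sec:cliques}, we show that graphs of bounded clique number are the only obstacle, up to a polynomial factor.

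\begin{restatable}{theorem}{cliques}\label{thm:cliques}
Let $r\ge2$ and $\mu\ge0$ be integers, and let $G$ be a graph with $\tw_{\{K_r\}}(G)\le\mu$. Then $V(G)$ can be partitioned into at most $(\omega(G)+1)^{9r(\mu+1)^5}$ sets, each inducing a graph of clique number at most $(r-1)(\mu+1)^4$.
\end{restatable}

In the language of Chudnovsky, Cook, Davies, and Oum \cite{CCDO}, these graphs form a strongly Pollyanna class. They proved this for graphs without $\mu+1$ pairwise anticomplete copies of $K_r$, which is the case of a decomposition with one bag. Theorem~\ref{thm:cliques} has the following immediate consequence for the question of Nikabadi and Rz\k{a}\.zewski.

\begin{corollary}\label{cor:transfer}
Let $\cH$ be a family of graphs containing $K_r$ for some $r\ge2$, and let $\cG$ be a hereditary class whose members satisfy $\tw_\cH\le\mu$. If the graphs in $\cG$ with clique number at most $(r-1)(\mu+1)^4$ have bounded chromatic number, then $\cG$ is polynomially $\chi$-bounded.
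\end{corollary}

In Section~\ref{sec:cycles}, we verify the hypothesis of Corollary~\ref{cor:transfer} for cycles, and more generally for the $2$-connected graphs of treewidth at least $w$. That step relies on a recent theorem of Hickingbotham, Illingworth, Micek, and Walczak \cite{HIMW}, which is the source of the constant $c$. The proof of Theorem~\ref{thm:cliques} does not use it.

\medskip

We do not determine all the families $\cH$ that lead to $\chi$-bounded classes. Section~\ref{sec:open} lists some of the cases that remain.

\section{Definitions and Notations}

Graphs are finite and simple, and we follow \cite{Diestel} for standard terminology. We write $[n]=\{1,\dots,n\}$, and we allow the parts of a partition to be empty.

\paragraph{Graphs}
We denote by $N(x)$ the set of neighbours of a vertex $x$, and we write $\omega(X)$ for $\omega(G[X])$. Two sets of vertices, or two subgraphs, are \emph{anticomplete} if they are disjoint and no edge joins them. A class is \emph{hereditary} if it is closed under taking induced subgraphs. A graph $H$ is an \emph{induced minor} of $G$ if there are disjoint sets $(X_v)_{v\in V(H)}$, each inducing a connected subgraph of $G$, such that for distinct $u,v$ there is an edge between $X_u$ and $X_v$ exactly when $uv\in E(H)$.

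\paragraph{Trees}
We identify a subtree with its set of nodes, and we use three classical facts.
\begin{itemize}
\item Pairwise intersecting subtrees of a tree have a common node (the Helly property).
\item If each node lies in at most $m$ members of a family of subtrees, then the family can be coloured with $m$ colours so that members of the same colour are disjoint. This applies in particular to intervals of integers.
\item Given a multiset of marked nodes in a tree $Z$, there is a node $c$ such that each component of $Z-c$ contains at most half of the marks.
\end{itemize}

\paragraph{Packing treewidth}
A \emph{tree decomposition} of $G$ consists of a tree and a \emph{bag} $\beta(t)\subseteq V(G)$ for each node $t$, such that the ends of every edge lie in a common bag, and the nodes whose bags contain a given vertex form a non-empty subtree. The \emph{$\cH$-packing number} of a set $B\subseteq V(G)$ is the largest number of pairwise anticomplete induced subgraphs of $G$ that meet $B$ and are isomorphic to members of $\cH$. Thus $\tw_\cH(G)\le\mu$ means that $G$ has a tree decomposition whose bags all have $\cH$-packing number at most $\mu$. The parameter $\tw_\cH$ does not increase when we pass to an induced subgraph of $G$, or to a subfamily of $\cH$.

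\paragraph{Elimination trees}
An \emph{elimination tree} of $G$ is a rooted tree $F$ on the set $V(G)$ in which any two adjacent vertices of $G$ are comparable. Here we write $x\preceq p$ when $x$ lies on the path from the root to $p$, and $x\prec p$ when moreover $x\ne p$. We call a vertex a \emph{node} when we think of it as a position in $F$. Adjacency and cliques refer to $G$ unless $F$ is mentioned. For a node $p$ and a vertex $x$, let
\[
D(p)=\{z : p\preceq z\},\qquad
B(p)=\{p\}\cup\{x\prec p : N(x)\cap D(p)\neq\emptyset\},\qquad
T(x)=\{p : x\in B(p)\}.
\]
Each $T(x)$ is a subtree of $F$, and the sets $B(p)$ are the bags of a tree decomposition of $G$. If $p$ and $q$ are incomparable, then $D(p)$ and $D(q)$ are anticomplete. The next lemma is standard.

\begin{lemma}\label{lem:elim}
Given a tree decomposition of a non-null graph $G$, there is an elimination tree of $G$ such that each set $B(p)$ is contained in a bag of the decomposition.
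\end{lemma}

\begin{proof}
Root the decomposition at a node with a non-empty bag. For a vertex $v$, let $\tau(v)$ be the node nearest to the root whose bag contains $v$. Fix a linear order on $V(G)$. Declare $x\prec y$ if $\tau(x)$ is a proper ancestor of $\tau(y)$, or if $\tau(x)=\tau(y)$ and $x$ comes before $y$. This is the ancestor order of a rooted tree on $V(G)$. Adjacent vertices share a bag, so they are comparable.

Suppose that $x\prec p$ and that $x$ has a neighbour $z\succeq p$. A bag containing $x$ and $z$ lies in the subtree rooted at $\tau(p)$, and $\tau(x)$ is an ancestor of $\tau(p)$ or equal to it. Hence $x\in\beta(\tau(p))$, and so $B(p)\subseteq\beta(\tau(p))$.
\end{proof}

\section{Packing Cliques: Reduction to Bounded Clique Number}\label{sec:cliques}

The goal of this section is the following theorem.

\cliques*

The proof is by induction on $\mu$. Roughly speaking, the non-neighbours of a vertex $x$ that lie near $x$ in the decomposition have smaller packing treewidth (Lemma~\ref{lem:drop}), and every maximum clique contains $x$ or a non-neighbour of $x$. We therefore distribute the nodes of the tree among a set of \emph{leaders}, so that few leaders interfere at any one node (Lemma~\ref{lem:leaders}). Removing the nearby non-neighbours of the leaders then lowers the clique number, at a cost that is additive.

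Until the final proof, we fix integers $r\ge2$ and $\mu\ge1$, a non-null graph $G$ with $\tw_{\{K_r\}}(G)\le\mu$, and an elimination tree $F$ given by Lemma~\ref{lem:elim}. Thus no set $B(p)$ meets $\mu+1$ pairwise anticomplete $r$-cliques. We put
\[
k=\omega(G),\qquad R=\binom{k+\mu}{\mu},\qquad \lambda_i=(r-1)(\mu+1)^i\quad\text{for } i\in\{0,1,2,3\}.
\]
By the Erd\H os--Szekeres bound \cite{ES}, any $R$ vertices of $G$ include a stable set of size $\mu+1$.

\subsection{Cores and private nodes}

A vertex may have neighbours in $D(p)$ without forming an $r$-clique with them, and such neighbours can destroy a packing. To control this, we measure how strongly a vertex is attached to $D(p)$, using four thresholds. The \emph{$i$-th core} of a vertex $x$ is
\[
C_i(x)=\{x\}\cup\{p\succ x : \omega(N(x)\cap D(p))\ge\lambda_i\}.
\]
We have $C_3(x)\subseteq C_2(x)\subseteq C_1(x)\subseteq C_0(x)\subseteq T(x)$. Each core is a subtree of $F$, because
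\begin{equation}\label{eq:convex}
x\preceq p\preceq q \ \text{ and }\ q\in C_i(x)\quad\text{imply}\quad p\in C_i(x).
\end{equation}
For $i\in\{0,1,2\}$, we say that a family of pairs $(x_j,p_j)_{j\in J}$ is \emph{$i$-private} if $p_j\in C_{i+1}(x_j)$ for all $j$, and $p_j\notin C_i(x_l)$ for all $l\ne j$. Note that the vertices $x_j$ are then distinct.

\begin{lemma}\label{lem:private}
Let $(x_j,p_j)_{j\in J}$ be an $i$-private family, and let $t$ be a node with $x_j\in B(t)$ for all $j\in J$.
\begin{enumerate}[(i)]
\item Fewer than $R$ indices $j$ satisfy $p_j\not\preceq t$.
\item If $t\in C_i(x_j)$ for all $j\in J$, then $|J|\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (i) fails. Then we may assume that $x_1,\dots,x_{\mu+1}$ are pairwise non-adjacent and that $p_j\not\preceq t$ for all $j\in[\mu+1]$. Since $x_l\preceq t$ for all $l$, we have $x_j\prec p_j$, and no $x_l$ belongs to any $D(p_j)$.

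The nodes $p_1,\dots,p_{\mu+1}$ are pairwise incomparable. Indeed, suppose that $p_l\preceq p_j$ with $l\neq j$. Then $x_j$ and $p_l$ are comparable, and $x_j\notin D(p_l)$, so $x_j\prec p_l$. By \eqref{eq:convex} we get $p_l\in C_{i+1}(x_j)\subseteq C_i(x_j)$, a contradiction. Hence the sets $D(p_j)$ are pairwise anticomplete.

Let $Q_j\subseteq N(x_j)\cap D(p_j)$ be a clique of size $\lambda_{i+1}=(\mu+1)\lambda_i$. For $l\ne j$, the vertex $x_l$ has fewer than $\lambda_i$ neighbours in $Q_j$. If $x_l\prec p_j$, this holds because $p_j\notin C_i(x_l)$. Otherwise $x_l$ is incomparable with $p_j$, and it has no neighbour in $D(p_j)$ at all. So at least $\lambda_i\ge r-1$ vertices of $Q_j$ are adjacent to no $x_l$ with $l\ne j$. Adding $x_j$ to $r-1$ of them, for each $j$, yields $\mu+1$ pairwise anticomplete $r$-cliques that meet $B(t)$. This contradiction proves (i).

Now assume that $t\in C_i(x_j)$ for all $j$. If $p_l\preceq p_j\preceq t$ with $l\ne j$, then $x_l\preceq p_j\preceq t$, so $p_j\in C_i(x_l)$ by \eqref{eq:convex}, a contradiction. Thus at most one index satisfies $p_j\preceq t$, and (ii) follows from (i).
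\end{proof}

We next show that if many vertices have cores through a common node, then a few of them cover the cores of all the others, at the price of two thresholds. As in the domination argument of Alon et al.\ \cite{ABKKW}, we first find a fractional cover and then sample from it. The sampling is analysed by a leave-one-out argument, a device from learning theory \cite{HLW}.

\begin{lemma}\label{lem:cover}
Let $c$ be a node, let $A$ be a set of vertices with $c\in C_0(x)$ for all $x\in A$, and let $U\subseteq\bigcup_{x\in A}C_2(x)$. There is a set $L\subseteq A$ with $|L|\le R^3$ such that $U\subseteq\bigcup_{x\in L}C_0(x)$, and $C_1(x)\cap U\neq\emptyset$ for every $x\in L$.
\end{lemma}

\begin{proof}
We may assume that $U\ne\emptyset$. Discarding the vertices $x\in A$ with $C_1(x)\cap U=\emptyset$ preserves the hypothesis, so we may ignore the last requirement.

The vertices of $A$ lie on the path from the root to $c$. Let $x_0$ be the one nearest to the root. A node $p\in U$ with $p\preceq c$ satisfies $x_0\preceq p\preceq c$, so it belongs to $C_0(x_0)$. It remains to cover $U'=\{p\in U:p\not\preceq c\}$ with at most $R^3-1$ vertices, and we may assume that $U'\ne\emptyset$.

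\begin{claim}\label{claim:fractional}
There is a probability distribution $\nu$ on $A$ such that $\nu(\{x:p\in C_1(x)\})\ge R^{-2}$ for every $p\in U'$.
\end{claim}

\begin{proofclaim}
If not, then by the minimax theorem there is a distribution $\sigma$ on $U'$ such that $\sigma(C_1(x)\cap U')<R^{-2}$ for every $x\in A$. For each $p\in U'$, fix $x(p)\in A$ with $p\in C_2(x(p))$. Draw $p_1,\dots,p_R$ independently from $\sigma$. For $l\ne j$, the event $p_j\in C_1(x(p_l))$ has probability less than $R^{-2}$, so with positive probability none of these events occurs. The family $(x(p_j),p_j)_{j\in[R]}$ is then $1$-private, which contradicts Lemma~\ref{lem:private}(i) with $t=c$.
\end{proofclaim}

Let $m=R^3$. Suppose that for every sequence of $m-1$ vertices of $A$, some node of $U'$ lies in none of their $0$-th cores, and fix such a node for each sequence. Draw $x_1,\dots,x_m$ independently from $\nu$, and let $p_j$ be the node fixed for the sequence obtained by omitting $x_j$. Since $x_j$ is independent of $p_j$, Claim~\ref{claim:fractional} shows that $p_j\in C_1(x_j)$ with probability at least $R^{-2}$. So in some outcome, the set $J=\{j:p_j\in C_1(x_j)\}$ has size at least $mR^{-2}=R$. The family $(x_j,p_j)_{j\in J}$ is $0$-private, which again contradicts Lemma~\ref{lem:private}(i).
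\end{proof}

\subsection{Choosing the leaders}

We say that two sets of vertices $Y$ and $Y'$ are \emph{remote} if $C_3(y)\cap C_3(y')=\emptyset$ for all $y\in Y$ and $y'\in Y'$. Remote sets are disjoint. Put $M=26R^8$.

The next lemma is the heart of the proof. It keeps a set of marked nodes small by halving it at every step, as in the algorithm of Robertson and Seymour \cite{RS} for constructing tree decompositions.

\begin{lemma}\label{lem:leaders}
For every $X\subseteq V(G)$, there are a set $L\subseteq X$, a colouring of $L$ with $M$ colours, and a map $\ell\colon\bigcup_{y\in X}C_3(y)\to L$ with the following properties, where $X_x$ denotes the set of all $y\in X$ such that $x\in\ell(C_3(y))$.
\begin{enumerate}[(i)]
\item Every node $p$ in the domain of $\ell$ belongs to $C_0(\ell(p))$.
\item If two distinct vertices $x,x'\in L$ have the same colour, then $X_x$ and $X_{x'}$ are remote.
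\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=R^3$. We call the elements of $L$ \emph{leaders}. We construct $L$ and $\ell$ recursively, starting with $L=\emptyset$ and with $\ell$ defined nowhere; at the end, we restrict $\ell$ to the required domain. Each call receives a subtree $Z$ of $F$, together with a multiset of at most $2\rho+2$ nodes of $Z$, its \emph{marks}. The first call receives $F$ and no marks. We name a call after its subtree. The call $Z$ proceeds as follows.
\begin{enumerate}
\item Choose a node $c\in Z$, the \emph{centre} of $Z$, such that each component of $Z-c$ contains at most half of the marks.
\item Let $A_Z=\{y\in X: c\in C_0(y)\subseteq Z\}$, and let $U$ be the set of nodes of $\bigcup_{y\in A_Z}C_2(y)$ where $\ell$ is not yet defined. Apply Lemma~\ref{lem:cover} to $c$, $A_Z$, and $U$, and add the resulting set $L_Z$ to $L$. For each $x\in L_Z$, choose a node $q_x\in C_1(x)\cap U$.
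\item For each node $p\in\bigcup_{x\in L_Z}C_0(x)$ where $\ell$ is not yet defined, let $\ell(p)$ be a vertex $x\in L_Z$ with $p\in C_0(x)$.
\item Make a call on each component $Z'$ of $Z-c$. Its marks are the marks of $Z$ that lie in $Z'$, one copy of $q_x$ for each $x\in L_Z$ with $q_x\in Z'$, and the node of $Z'$ that is next to $c$ in $F$.
\end{enumerate}
In Step 4, the call $Z'$ receives at most $(\rho+1)+\rho+1$ marks, as required. Property (i) holds by Step 3. We record three facts about the procedure.
\begin{enumerate}[(a)]
\item The calls containing a node $t$ form a chain $Z_0\supset\dots\supset Z_n$, which we call the \emph{chain of $t$}. They are made in this order, and $t$ is the centre of $Z_n$. Only these calls can define $\ell(t)$.
\item Each $y\in X$ belongs to $A_Z$ for exactly one call $Z$, namely the first call in the chain of $y$ whose centre lies in $C_0(y)$. This is because $C_0(y)$ is connected. After Step 3 of that call, $\ell$ is defined on all of $C_2(y)$, and in particular on $C_3(y)$.
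\item Every node of a call $Z$ that has a neighbour in $F$ outside $Z$ is a mark of $Z$. Moreover, the marks of $Z$ include one copy of $q_x$ for each leader $x$ of a call strictly containing $Z$ such that $q_x\in Z$.
\end{enumerate}

\begin{claim}\label{claim:node}
Every node $t$ lies in $C_0(x)$ for at most $5R^4$ leaders $x$.
\end{claim}

\begin{proofclaim}
These leaders come from calls in the chain $Z_0,\dots,Z_n$ of $t$. Say that two of them, $x$ and $x'$, \emph{clash} if $q_x\in C_0(x')$ or $q_{x'}\in C_0(x)$. Suppose that $x\in L_{Z_i}$ and $x'\in L_{Z_h}$ with $h<i$. When the call $Z_i$ began, $\ell$ was defined on $C_0(x')$ but not at $q_x$, so $q_x\notin C_0(x')$. If $q_{x'}\in C_0(x)$, then $q_{x'}\in Z_i$, so $x'$ contributes a mark to $Z_i$ by (c).

Hence $x$ clashes with at most $2\rho+2$ leaders from earlier calls, and with at most $\rho-1$ leaders from its own call. Proceeding greedily, we split the leaders under consideration into $3\rho+2$ groups with no clash inside a group. In each group, the pairs $(x,q_x)$ form a $0$-private family, so the group has size at most $R$ by Lemma~\ref{lem:private}(ii). The total is at most $(3\rho+2)R\le5R^4$.
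\end{proofclaim}

\begin{claim}\label{claim:call}
For every call $Z$, at most $21R^7$ leaders $x$ from calls containing $Z$ satisfy $C_0(x)\cap Z\ne\emptyset$.
\end{claim}

\begin{proofclaim}
At most $\rho$ of them come from $Z$ itself. For any other such $x$, the subtree $C_0(x)$ meets $Z$ and contains the centre of the call of $x$, which is outside $Z$. By (c), it contains a mark of $Z$. Claim~\ref{claim:node} now gives the bound $\rho+(2\rho+2)\cdot5R^4\le21R^7$.
\end{proofclaim}

\begin{claim}\label{claim:far}
For every node $t$, at most $21R^8$ leaders $x$ are such that $t\in C_3(y)$ for some $y\in X_x$.
\end{claim}

\begin{proofclaim}
Let $Z_0,\dots,Z_n$ be the chain of $t$. For each such leader $x$, fix a vertex $y_x\in X$ and a node $p_x$ with $t,p_x\in C_3(y_x)$ and $\ell(p_x)=x$. Since $t\in C_0(y_x)$, there is an index $a_x$ with $y_x\in A_{Z_{a_x}}$. The node $p_x$ lies in $Z_{a_x}$, and by (b), the value $\ell(p_x)$ was defined in that call or before it. So by (a), we have $x\in L_{Z_{b_x}}$ for some $b_x\le a_x$. Let $e_x$ be the largest index such that $C_0(x)$ meets $Z_{e_x}$. As $p_x\in C_0(x)$, we have
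\[
b_x\le a_x\le e_x .
\]
By Claim~\ref{claim:call}, each index belongs to at most $21R^7$ of the intervals $[b_x,e_x]$. We can therefore split the leaders under consideration into $21R^7$ groups, within each of which these intervals are pairwise disjoint.

Let $x$ and $x'$ be in the same group, with $e_x<b_{x'}$. The set $C_0(y_{x'})$ is contained in $Z_{a_{x'}}$, which is disjoint from $C_0(x)$ because $a_{x'}>e_x$. Hence $p_x\notin C_2(y_{x'})$. On the other hand, $\ell$ was defined on $C_2(y_x)$ after Step 3 of the call $Z_{a_x}$, whereas $\ell(p_{x'})$ was only defined in the later call $Z_{b_{x'}}$. Hence $p_{x'}\notin C_2(y_x)$.

So in each group the pairs $(y_x,p_x)$ form a $2$-private family. Since $t\in C_2(y_x)$, the group has size at most $R$ by Lemma~\ref{lem:private}(ii).
\end{proofclaim}

For a leader $x$, let $\Gamma(x)=C_0(x)\cup\bigcup_{y\in X_x}C_3(y)$. By (i), each of these cores $C_3(y)$ meets $C_0(x)$, so $\Gamma(x)$ is a subtree of $F$. By Claims~\ref{claim:node} and~\ref{claim:far}, each node lies in at most $5R^4+21R^8\le M$ of the subtrees $\Gamma(x)$. We colour the leaders with $M$ colours so that leaders of the same colour have disjoint subtrees, and (ii) follows.
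\end{proof}

\subsection{Lowering the clique number}

We say that a set $Y\subseteq V(G)$ is \emph{simple} if $\tw_{\{K_r\}}(G[Y])\le\mu-1$. The induction hypothesis will apply to these sets. We first deal with a single bag, using the argument of Wagon \cite{Wagon} (see also \cite{CCDO}).

\begin{lemma}\label{lem:bag}
Every set $B(p)$ is the union of at most $(k+1)^r$ simple sets.
\end{lemma}

\begin{proof}
Let $Q$ be a maximum clique of $G[B(p)]$. For $v\in B(p)$, let $Q_v=Q\setminus N(v)$. We define a set $Y_S$ for each $S\subseteq Q$ with $|S|\le r$.

If $|S|<r$, let $Y_S=\{v\in B(p):Q_v=S\}$. Every vertex of $Y_S$ is adjacent to all of $Q\setminus S$, so $\omega(Y_S)\le|S|<r$ by the choice of $Q$. Thus $Y_S$ is simple.

If $|S|=r$, let $Y_S=\{v\in B(p):Q_v\supseteq S\}$. A vertex $v\in Q$ has $Q_v=\{v\}$, so it is not in $Y_S$. Hence $Y_S$ is anticomplete to the $r$-clique $S$, and it cannot contain $\mu$ pairwise anticomplete $r$-cliques. The decomposition with one bag shows that $Y_S$ is simple.

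The sets $Y_S$ cover $B(p)$, and there are at most $(k+1)^r$ of them.
\end{proof}

Put $d=(k+1)^r+1$.

\begin{lemma}\label{lem:drop}
For every vertex $x$, the set $Y=\{y\in V(G)\setminus N(x): C_0(y)\cap C_0(x)\ne\emptyset\}$ is the union of at most $d$ simple sets.
\end{lemma}

\begin{proof}
If $C_0(x)=\{x\}$, then $Y\subseteq B(x)$ and Lemma~\ref{lem:bag} applies. Otherwise, let $q\ne x$ be a $\preceq$-maximal node of $C_0(x)$, and let $W\subseteq N(x)\cap D(q)$ be a clique of size $r-1$. By Lemma~\ref{lem:bag}, it suffices to prove that $Y'=Y\setminus B(q)$ is simple.

We first check that $Y'$ is anticomplete to the $r$-clique $W\cup\{x\}$. Let $y\in Y'$. Then $y\neq x$, because $x\in B(q)$, and $y$ is not adjacent to $x$. Some node $p\succeq y$ belongs to $C_0(x)$. If $y\in D(q)$, then the maximality of $q$ gives $y=p=q\in B(q)$, which is false. So $y\notin D(q)$. As $y\notin B(q)$, it follows that $y$ has no neighbour in $D(q)$, and this set contains $W$.

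Now consider the tree decomposition of $G[Y']$ with bags $B(t)\cap Y'$. Suppose that $\mu$ pairwise anticomplete $r$-cliques of $G[Y']$ meet some $B(t)$, say in the vertices $y_1,\dots,y_\mu$. The subtrees $T(y_j)$ all contain $t$, and each of them meets $T(x)$ by the definition of $Y$. By the Helly property, some set $B(t')$ contains $x,y_1,\dots,y_\mu$. Together with $W\cup\{x\}$, our cliques form $\mu+1$ pairwise anticomplete $r$-cliques meeting $B(t')$, a contradiction.
\end{proof}

We say that a non-empty clique is \emph{deep} if the cores $C_3(y)$ of its vertices have a common node. Every large clique is almost deep.

\begin{lemma}\label{lem:deep}
Every clique of size $m>\lambda_3$ contains a deep clique of size $m-\lambda_3$.
\end{lemma}

\begin{proof}
The vertices of a clique are pairwise comparable, so we can list them as $v_1\prec\dots\prec v_m$. Let $p=v_{m-\lambda_3}$. The set $D(p)$ contains the last $\lambda_3$ vertices of the clique, so $p\in C_3(v_j)$ for every $j\le m-\lambda_3$.
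\end{proof}

A set is \emph{scattered} if it is a union of pairwise remote simple sets. Note that a union of pairwise remote scattered sets is scattered. One leader extends a deep clique by one vertex, which does not make up for the $\lambda_3$ vertices lost in Lemma~\ref{lem:deep}. We therefore apply Lemma~\ref{lem:leaders} repeatedly, inside the neighbourhoods of the leaders. Throughout, cores are taken in the whole graph $G$.

\begin{lemma}\label{lem:extend}
For every integer $j\ge0$ and every $X\subseteq V(G)$, there is a set $S\subseteq X$ such that
\begin{enumerate}[(i)]
\item $S$ is the union of at most $d(2M)^j$ scattered sets, and
\item every deep clique $K\subseteq X\setminus S$ is contained in a clique of $G[X]$ of size $|K|+j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$, take $S=\emptyset$. Assume that the statement holds for $j$, and let $L$, $\ell$, and the sets $X_x$ be given by Lemma~\ref{lem:leaders}.

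Let $x\in L$. For each $y\in X_x$, the core $C_3(y)$ meets $C_0(x)$. So by Lemma~\ref{lem:drop}, the set $X_x\setminus N(x)$ is the union of at most $d$ simple sets. Let $S'_x$ be given by the induction hypothesis applied to $X_x\cap N(x)$, and let
\[
S_x=(X_x\setminus N(x))\cup S'_x,\qquad S=\bigcup_{x\in L}S_x .
\]
Each $S_x$ is the union of at most $d+d(2M)^j\le 2d(2M)^j$ scattered sets. For leaders of the same colour, the sets $S_x\subseteq X_x$ are pairwise remote, so their union is also the union of at most $2d(2M)^j$ scattered sets. There are $M$ colours, which gives (i) for $j+1$.

Let $K\subseteq X\setminus S$ be a deep clique, let $p$ be a node lying in $C_3(y)$ for all $y\in K$, and let $x=\ell(p)$. Then $K\subseteq X_x$. Since $K$ avoids $S_x$, it is contained in $(X_x\cap N(x))\setminus S'_x$. By the choice of $S'_x$, it extends to a clique of size $|K|+j$ inside $X_x\cap N(x)$. Adding $x$ gives a clique of $G[X]$ of size $|K|+j+1$.
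\end{proof}

We can now complete the induction.

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
If $\mu=0$, then $G$ has no $r$-clique, and one part suffices. So let $\mu\ge1$, assume that $G$ is non-null, and keep the notation above.

Let $X\subseteq V(G)$ be a set with $m=\omega(X)>\lambda_3$, and let $S$ be given by Lemma~\ref{lem:extend} with $j=\lambda_3+1$. If $X\setminus S$ contained a clique of size $m$, then it would contain a deep clique of size $m-\lambda_3$ by Lemma~\ref{lem:deep}, and $X$ would contain a clique of size $m+1$. Hence $\omega(X\setminus S)<\omega(X)$. Starting from $V(G)$ and repeating this at most $k$ times, we cover $V(G)$ by one set of clique number at most $\lambda_3$ and at most
\[
s=kd(2M)^{\lambda_3+1}
\]
scattered sets.

Consider a scattered set, written as a union of pairwise remote simple sets $Y_1,\dots,Y_n$. By induction, each $Y_i$ has a partition into $(k+1)^{9r\mu^5}$ parts of clique number at most $(r-1)\mu^4$. For each $h$, we merge the $h$-th parts of $Y_1,\dots,Y_n$. A deep clique cannot meet two remote sets. So by Lemma~\ref{lem:deep}, each merged part has clique number at most
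\[
(r-1)\mu^4+\lambda_3\le(r-1)(\mu+1)^4 .
\]
Thus $V(G)$ is covered by at most $(s+1)(k+1)^{9r\mu^5}$ sets of clique number at most $(r-1)(\mu+1)^4$, and we may shrink them to make them disjoint.

It remains to estimate $s$. We have $k+1\ge2$ and $R\le(k+1)^\mu$, so $2M=52R^8\le(k+1)^{8(\mu+1)}$. Moreover $\lambda_3+1\le r(\mu+1)^3$ and $d\le(k+1)^{r+1}$. Therefore
\[
s+1\le(k+1)^{r+2+8r(\mu+1)^4}\le(k+1)^{9r(\mu+1)^4}.
\]
Since $\mu^5+(\mu+1)^4\le(\mu+1)^5$, the theorem follows.
\end{proof}

\section{Packing Cycles: a Polynomial Bound}\label{sec:cycles}

For an integer $w\ge2$, let $\cB_w$ be the family of all $2$-connected graphs of treewidth at least $w$. In this section we prove the following extension of Theorem~\ref{thm:cycles}.

\begin{theorem}\label{thm:blocks}
For all integers $w\ge2$ and $\mu\ge0$, there is a constant $c$ such that every graph $G$ with $\tw_{\cB_w}(G)\le\mu$ satisfies $\chi(G)\le c\,(\omega(G)+1)^{9(w+1)(\mu+1)^5}$.
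\end{theorem}

In view of Theorem~\ref{thm:cliques}, we only need some $\chi$-bounding function, however large. We obtain one from the theorem below. A \emph{string graph} is an intersection graph of curves in the plane; every planar graph is a string graph. A \emph{Burling graph} is an induced subgraph of one of the triangle-free graphs of large chromatic number constructed in \cite{Burling}.

\begin{theorem}[Hickingbotham, Illingworth, Micek, \& Walczak {\cite[Theorem 1.5]{HIMW}}]\label{thm:HIMW}
Let $\cG$ be a hereditary class of graphs. Suppose that some Burling graph does not belong to $\cG$, and that some string graph is an induced minor of no member of $\cG$. Then $\cG$ is $\chi$-bounded.
\end{theorem}

\subsection{Excluding a grid}

\begin{lemma}\label{lem:grid}
Let $w\ge2$ and $\mu\ge0$ be integers, and let $h=\max(w,3)$ and $n=16h^2\mu+h$. If the $n\times n$ grid is an induced minor of $G$, then $\tw_{\cB_w}(G)>\mu$.
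\end{lemma}

\begin{proof}
Let the sets $X_v$ witness the induced minor. For each edge $uv$ of the grid, fix an edge of $G$ between $X_u$ and $X_v$, and call its ends the \emph{terminals} of $uv$. For each grid vertex $v$, let $S_v$ be a minimal tree in $G[X_v]$ that contains all the terminals lying in $X_v$.

Let $\Gamma$ be an $h\times h$ subgrid. For $v\in V(\Gamma)$, let $S_v^\Gamma$ be the minimal subtree of $S_v$ containing those terminals of edges of $\Gamma$ that lie in $X_v$. Let $W_\Gamma$ be the union of these trees and of the edges fixed for the edges of $\Gamma$. It has $\Gamma$ as a minor, so its treewidth is at least $h\ge w$. It is also $2$-connected. Indeed, suppose that we delete a vertex $x$ of $S_v^\Gamma$. The other trees remain connected to each other, because $\Gamma-v$ is connected. Each component of $S_v^\Gamma-x$ contains a leaf of $S_v^\Gamma$, which is a terminal and is therefore joined to another tree. Hence $G[V(W_\Gamma)]$ belongs to $\cB_w$.

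For each grid vertex $v$, choose an $h\times h$ subgrid $\Gamma_v$ containing $v$ and all its neighbours in the grid. Then $S_v$ is contained in $W_{\Gamma_v}$.

Consider any tree decomposition of $G$. Replacing each bag $B$ by the set $\{v:V(S_v)\cap B\ne\emptyset\}$ gives a tree decomposition of the grid, whose treewidth is $n$. So some bag $B$ meets more than $n$ of the trees $S_v$. Fewer than $16h^2$ grid vertices are at $\ell_\infty$-distance less than $2h$ from a given one. We can therefore greedily select $\mu+1$ vertices $v$ with $V(S_v)\cap B\neq\emptyset$ that are pairwise at $\ell_\infty$-distance at least $2h$. Their subgrids $\Gamma_v$ are pairwise anticomplete in the grid. The graphs $G[V(W_{\Gamma_v})]$ are then pairwise anticomplete in $G$, and they all meet $B$.
\end{proof}

\subsection{Excluding a Burling graph}

We use a characterisation of Burling graphs due to Pournajafi and Trotignon. A \emph{branch} of a rooted tree is a path in which each vertex is the parent of the next one. A \emph{Burling tree} is a rooted tree with the following additional data. Each non-leaf vertex has a distinguished child, its \emph{last-born}. Each vertex $v$ that is neither the root nor a last-born is assigned a possibly empty branch $b(v)$, starting at the last-born of the parent of $v$. The graph \emph{derived} from the Burling tree has the same vertex set, and an edge $vu$ whenever $u\in b(v)$.

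\begin{theorem}[Pournajafi \& Trotignon \cite{PT}]\label{thm:PT}
A graph is a Burling graph if and only if it is an induced subgraph of a graph derived from a Burling tree.
\end{theorem}

Let $J_{n,w}$ be the graph obtained from $K_{n,n}$ by taking, for each of its vertices $v$, a new copy of $K_{w,w}$, and identifying one vertex of that copy with $v$.

\begin{lemma}\label{lem:burling}
For all integers $n\ge1$ and $w\ge2$, the graph $J_{n,w}$ is a Burling graph, and $\tw_{\cB_w}(J_{n,w})\ge n$.
\end{lemma}

\begin{proof}
We build a Burling tree as follows, where $i$ ranges over $[n]$ and $h$ over $[w]$.
\begin{itemize}
\item The root $o$ has last-born $o'$, and further children $u_i^h$.
\item The vertex $o'$ has last-born $x_0^1$, and further children $z_i^1$.
\item The vertex $x_{i-1}^1$ has last-born $a_i^1$, and further children $x_i^1,\dots,x_i^w$.
\item For $h<w$, the only child of $z_i^h$ is $z_i^{h+1}$, and the only child of $a_i^h$ is $a_i^{h+1}$.
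\end{itemize}
We assign the branches
\[
b(u_i^h)=o'z_i^1\cdots z_i^w,\qquad b(z_i^1)=x_0^1x_1^1\cdots x_n^1,\qquad b(x_i^h)=a_i^1\cdots a_i^w .
\]
Delete $o$, $o'$, and $x_0^1$ from the derived graph. The remaining edges form a copy of $K_{n,n}$ between the vertices $z_i^1$ and the vertices $x_i^1$, together with two copies of $K_{w,w}$ for each $i$: one between the $u_i^h$ and the $z_i^h$, and one between the $x_i^h$ and the $a_i^h$. This graph is $J_{n,w}$, which is thus a Burling graph by Theorem~\ref{thm:PT}.

In every tree decomposition of $J_{n,w}$, some bag contains a whole side of $K_{n,n}$. Indeed, if the subtrees of the vertices on one side pairwise intersect, then the Helly property applies. Otherwise two of them are disjoint, and a node on the path between them lies in the subtree of every vertex on the other side. The $n$ copies of $K_{w,w}$ attached to the side contained in a bag are induced and pairwise anticomplete, and $K_{w,w}$ belongs to $\cB_w$.
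\end{proof}

\subsection{Deducing the bound}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
The class $\cG$ of all graphs with $\tw_{\cB_w}\le\mu$ is hereditary. By Lemma~\ref{lem:burling}, it does not contain the Burling graph $J_{\mu+1,w}$. By Lemma~\ref{lem:grid}, its members exclude a planar graph as an induced minor. So $\cG$ is $\chi$-bounded by Theorem~\ref{thm:HIMW}. In particular, there is a constant $c$ such that every graph in $\cG$ of clique number at most $w(\mu+1)^4$ is $c$-colourable.

Let $G\in\cG$. Since $K_{w+1}\in\cB_w$, we have $\tw_{\{K_{w+1}\}}(G)\le\mu$. We apply Theorem~\ref{thm:cliques} with $r=w+1$, and we colour each part with its own set of $c$ colours.
\end{proof}

\cycles*

\begin{proof}
Every vertex $x$ of a $2$-connected graph lies on a cycle, and a shortest cycle through $x$ is induced. So if a bag meets $\mu+1$ pairwise anticomplete induced members of $\cB_2$, then it meets $\mu+1$ pairwise anticomplete induced cycles. Hence $\tw_{\cB_2}(G)\le\tw_\cC(G)\le\mu$, and Theorem~\ref{thm:blocks} applies with $w=2$.
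\end{proof}

\section{Open Problems}\label{sec:open}

We close with some questions that our proofs leave unanswered.

\medskip

The exponent in Theorem~\ref{thm:cycles} has to grow with $\mu$. A graph with no stable set of size $\mu+1$ has $\tw_\cC\le\mu$ and $\chi\ge|V|/\mu$. For $\mu\ge2$, Spencer's lower bound on Ramsey numbers \cite{Spencer} therefore shows that the exponent is at least $(\mu+2)/2$.

\begin{problem}
Does every graph $G$ with $\tw_\cC(G)\le\mu$ satisfy $\chi(G)\le(\omega(G)+1)^{O(\mu)}$?
\end{problem}

The theorem of Dvo\v{r}\'ak and Pek\'arek \cite{DP} only needs to forbid anticomplete odd cycles. As the triangle is an odd cycle, Corollary~\ref{cor:transfer} shows that the two parts of the next question have the same answer. The method of Section~\ref{sec:cycles} does not apply here, because grids are bipartite.

\begin{problem}
Let $\mathcal O$ be the family of odd cycles. Are graphs with bounded $\tw_{\mathcal O}$ $\chi$-bounded? Are they polynomially $\chi$-bounded?
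\end{problem}

In Theorem~\ref{thm:cliques}, the clique number of the parts grows with $\mu$. For a decomposition with one bag, iterating Lemma~\ref{lem:bag} gives parts with no $r$-clique at all.

\begin{problem}
For fixed $r$ and $\mu$, can every graph $G$ with $\tw_{\{K_r\}}(G)\le\mu$ be partitioned into polynomially many, in $\omega(G)$, sets containing no $r$-clique?
\end{problem}

Finally, we do not answer the general question, which already for $\mu=0$ and a single tree contains the Gy\'arf\'as--Sumner conjecture.

\begin{problem}[Nikabadi \& Rz\k{a}\.zewski \cite{NR1}]
Characterise the families $\cH$ such that every class with bounded $\tw_\cH$ is $\chi$-bounded.
\end{problem}

\end{document}
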